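\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\bX}{\mathbf X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Simultaneous Recovery in Transversely Isotropic Media]{Simultaneous Recovery of the Five Elastic Parameters of a Transversely Isotropic Medium from Travel Times}
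\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the $qP$, $qSV$ and $qSH$ travel times determine all five parameters of a smooth transversely isotropic medium with a given axis, under two geometric conditions on the axis. The result holds near a strictly convex boundary point, and globally in the presence of a convex foliation. Two triples of parameters, and hence any single parameter, are determined with no condition on the axis. The proof rests on a Carleman estimate for the linearized problem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the determination of a transversely isotropic elastic medium from the travel times of its waves between boundary points. The local inversion of the X-ray transform by Uhlmann and Vasy \cite{UV} led to uniqueness theorems for Riemannian metrics \cite{SUV} and for isotropic elastic media \cite{SUViso}. De Hoop, Uhlmann and Vasy \cite{dHUV} brought this method to layered transversely isotropic media. They recovered the axis and the parameters $a_{55},a_{66}$ from the $qSH$ wave, and recovered $a_{11}$ when the two remaining parameters $a_{33},E^2$ are known or are suitable functions of $a_{11}$. Zou \cite{Zglobal} recovered the pairs $(a_{11},E^2)$ and $(a_{33},E^2)$ for media that differ on a set of small width. In \cite{Zlocal} he constructed a new operator calculus to obtain local and global recovery of one parameter when all the others are known, and stated the expectation that several parameters can be recovered together. Our goal is to recover all five at once.

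We first describe the setting. Let $\Omega\subset\R^3$ be a smooth bounded domain. As in \cite{Zglobal,Zlocal}, the axis of isotropy is given. It is a smooth line field near $\overline\Omega$, spanned locally by a Euclidean unit vector field $n$. A medium is a smooth function $a=(a_{11},a_{33},a_{55},a_{66},E^2)$ on $\overline\Omega$. For a covector $\zeta=\zeta'+\zeta_nn$ with $\zeta'\perp n$, the squared wave speeds are $G_{qSH}=a_{66}|\zeta'|^2+a_{55}\zeta_n^2$ and
\begin{align*}
2G_{qP/qSV}={}&(a_{11}+a_{55})|\zeta'|^2+(a_{33}+a_{55})\zeta_n^2\\
&\pm\sqrt{\big((a_{11}-a_{55})|\zeta'|^2+(a_{33}-a_{55})\zeta_n^2\big)^2-4E^2|\zeta'|^2\zeta_n^2}.
\end{align*}
The index $m$ will range over the three waves. We assume throughout that $a_{11},a_{33}>a_{55}$, and that for $\zeta\ne0$ the radicand is positive and each $G_m$ has positive definite Hessian in $\zeta$ (cf.\ \cite{Zglobal}). Then $G_m^{1/2}$ is dual to a Finsler norm $F_m$. The \emph{rays} are the geodesics of $F_m$, and the \emph{travel times} are the $F_m$-distances in $\overline\Omega$. A function $\phi$ with $d\phi(p)\neq0$ is \emph{strictly convex at $p$} if $(\phi\circ\gamma)''(0)>0$ for every ray $\gamma$, of any of the three waves, with $\gamma(0)=p$ and $(\phi\circ\gamma)'(0)=0$. The boundary is strictly convex at $p$ if this holds for a defining function that is negative in $\Omega$.

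\begin{definition}
A \emph{layer} is a piece of smooth surface, without boundary, that is everywhere orthogonal to $n$. A point is \emph{umbilic} if the map $S:n^\perp\to n^\perp$, $S\omega=\nabla_\omega n$, is a multiple of the identity there. The axis is \emph{regular at $p$} if either $p$ is not umbilic or all points near $p$ are umbilic.
\end{definition}

We do not assume that $n^\perp$ is integrable, so there may be no layers at all.

\begin{theorem}[Local recovery]\label{local}
Let $a,\tilde a$ be two media for which $\partial\Omega$ is strictly convex at $p$, and whose $qP$, $qSV$ and $qSH$ travel times agree between boundary points near $p$. Assume one of the following:
\begin{enumerate}
\item[(a)] the axis is regular at $p$, and no layer contained in $\overline\Omega$ meets $\partial\Omega$ near $p$;
\item[(b)] $\tilde a_{11}=a_{11}$ and $\tilde a_{55}=a_{55}$;
\item[(c)] $\tilde a_{33}=a_{33}$ and $\tilde E^2=E^2$.
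\end{enumerate}
Then $\tilde a=a$ in a neighborhood of $p$ in $\overline\Omega$.
\end{theorem}

In (a) none of the five parameters is known in advance. The condition on layers holds whenever $n(p)$ is not normal to $\partial\Omega$. Both conditions in (a) hold if $n\cdot\operatorname{curl}n\neq0$ at $p$. A constant axis is regular.

A \emph{convex foliation} is a smooth function $\rho:\overline\Omega\to[0,T]$ such that $\rho^{-1}(0)=\partial\Omega$, the set $\rho^{-1}(T)$ has measure zero, and $-\rho$ is strictly convex at each point of $\{\rho<T\}$. The \emph{lens data} of a wave record, for each unit speed ray joining two boundary points, its length, its endpoints, and the tangential parts of its covectors at the endpoints. If boundary points are joined by unique rays, as is assumed in \cite{Zlocal}, the travel times determine the lens data by the first variation formula.

\begin{theorem}[Global recovery]\label{global}
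Let $a,\tilde a$ have the same lens data for the three waves. Suppose that $\partial\Omega$ is strictly convex for both media and that $a$ admits a convex foliation $\rho$. Assume (b), or (c), or
\begin{enumerate}
\item[(a$'$)] the axis is regular everywhere, and $\rho$ has no local minimum on any layer contained in $\{0\le\rho<T\}$.
\end{enumerate}
Then $\tilde a=a$ in $\overline\Omega$.
\end{theorem}

Cases (b) and (c) each recover three parameters, and together they cover every one-parameter problem of \cite[Theorems 1.1 and 1.2]{Zlocal}. The proof given there uses a foliation by layers transversal to the boundary, and a sign condition on a subprincipal symbol \cite[Theorem 6.1]{Zlocal}. Neither is needed here. We also do not assume that the media agree at the boundary.

We do not know whether regularity of the axis can be omitted from (a), and we do not treat an unknown axis. The condition on layers cannot be omitted.

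\begin{example}
Let $\Omega=\{1/2<R<1\}$, where $R$ is the distance to the origin, and let $n$ be radial. Take $a$ constant and isotropic, with $a_{11}=a_{33}=c$ and $E^2=0$. Let $\psi$ be a diffeomorphism of $[1/2,1]$ that is $C^1$-close to the identity, and change only two parameters: $\tilde a_{11}=cR^2/\psi(R)^2$ and $\tilde a_{33}=c/\psi'(R)^2$. The shear speeds are unchanged, and the $qP$ metric is pulled back by $R\mapsto\psi(R)$. So all travel times agree.
\end{example}

Our strategy is to prove a Carleman estimate for the linearized problem, which is a ray transform of a vector-valued function. We use the exponential weight and the scaling of Vasy's semiclassical approach \cite{V}. Each wave gives only one number per ray, so the theory of invertible matrix weights \cite{PSUZ} does not apply. We instead construct a parametrix wherever the weights are linearly independent on a certain complex plane of directions. For the elastic weights this fails on three cones, one of which is the characteristic set found in \cite{dHUV}. Near these cones we integrate by parts along the rays. This reduces the problem to Carleman estimates for differential operators, the main one being a trace-free Hessian along $n^\perp$. The resulting estimate loses derivatives. We show that it nevertheless implies nonlinear uniqueness, by a weighted version of the interpolation argument of Stefanov and Uhlmann \cite{SU}.

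Section \ref{geo} contains the geometric preliminaries. Section \ref{par} constructs the parametrix, and Section \ref{carl} proves the differential Carleman estimates. These are combined in Section \ref{lin} to estimate the linearized operator. Theorems \ref{local} and \ref{global} are proved in Section \ref{rec}.

\section{Geometry of the wave speeds and the axis}\label{geo}

We write $q$ for a point of $\R^3$. Let $X_1,X_2$ be a local orthonormal frame of $n^\perp$, put $X_3=n$, and write tangent vectors as $v=\omega_1X_1+\omega_2X_2+sn$. Let $\bX=\bX_m$ be the generator of the geodesic flow of $F_m$, acting on functions of $(q,v)$. The linearization of $F_m^2$ at the medium $a$ is
\[W_m(q,v)f=\partial_aF_m^2\cdot f,\qquad f\in\Cx^5.\]
The notation $\cO(\varphi_1,\varphi_2,\dots)$ stands for a linear combination of the listed functions with fixed coefficients that are smooth in $(q,v)$ for $v\neq0$ and homogeneous in $v$.

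\begin{lemma}\label{exp}
We have $F_m^2=|v|^2\Phi_m(a,s^2/|v|^2)$, where $\Phi_m$ is analytic up to the endpoints of $[0,1]$. For $|v|=1$,
\[F_m^2=\frac{|\omega|^2}{A_m}+\frac{s^2}{C_m}+O(s^4),\qquad F_m^2=\frac{s^2}{C_m'}+\frac{|\omega|^2}{A_m'}+O(|\omega|^4),\]
and $a$ is a smooth function of $(A_m,C_m)_m$, and also of $(A_m',C_m')_m$. Consequently
\begin{align}
W_mf&=|\omega|^2f_1^m+s^2f_2^m+s^4\cO(f),\label{equator}\\
W_mf&=s^2f_3^m+|\omega|^2f_4^m+|\omega|^4\cO(f),\label{pole}
\end{align}
where $f_1^m,\dots,f_4^m$ are the derivatives of $1/A_m,1/C_m,1/C_m',1/A_m'$ in the direction $f$. The vector $f$ is a smooth linear combination of $(f_1^m,f_2^m)_m$, and also of $(f_3^m,f_4^m)_m$.
\end{lemma}

\begin{proof}
The Legendre transform preserves analyticity and the symmetries of $G_m$, which gives the first claim. Expanding the square root gives $G_m=A_m|\zeta'|^2+C_m\zeta_n^2+O(\zeta_n^4)$ and $G_m=C_m'\zeta_n^2+A_m'|\zeta'|^2+O(|\zeta'|^4)$. With $e=E^2/(a_{11}-a_{55})$ and $e'=E^2/(a_{33}-a_{55})$, the coefficients are
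\[\begin{array}{c|cc|cc}
 &A_m&C_m&C_m'&A_m'\\\hline
qP&a_{11}&a_{33}-e&a_{33}&a_{11}-e'\\
qSV&a_{55}&a_{55}+e&a_{55}&a_{55}+e'\\
qSH&a_{66}&a_{55}&a_{55}&a_{66}
\end{array}\]
Either half of the table can be solved for $a$. Now take Legendre transforms and differentiate in $a$.
\end{proof}

Let $\varpi=n\cdot[X_1,X_2]=X_1\cdot SX_2-X_2\cdot SX_1$.

\begin{lemma}\label{kappa}
At $s=0$ we have $\bX_ms=\sum\kappa^m_{ij}(q)\omega_i\omega_j$ for a real symmetric matrix $\kappa^m$. A point is umbilic if and only if $\varpi$ and the trace-free part of $\kappa^m$ vanish there. If $\phi$ is strictly convex at $p$ and its level set through $p$ is a layer, then $\varpi(p)=0$ and $\kappa^m(p)$ is definite.
\end{lemma}

\begin{proof}
By Lemma \ref{exp}, at $s=0$ the field $\bX_m$ agrees with the geodesic field of the metric $\mathsf g=|\omega|^2/A_m+s^2/C_m$. Along a geodesic of $\mathsf g$, the derivative of $\mathsf g(n,v)=s/C_m$ is $\frac12(\mathcal L_n\mathsf g)(v,v)$. Thus at $s=0$
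\[\bX_ms=\frac{C_m}{A_m}\,\omega\cdot S\omega+\frac{C_m}2X_3(1/A_m)|\omega|^2.\]
This proves the first two claims. On a layer, $X_1$ and $X_2$ are tangent, so $\varpi=0$. Moreover $d\phi=cn$ on the layer with $c\neq0$, so $(\phi\circ\gamma)''(0)=c\,\bX_ms$ for rays tangent to it at $p$.
\end{proof}

Let $\cK$ be a closed set. A \emph{support function} at $p\in\cK$ is a function $\phi$, strictly convex at $p$, with $\phi(p)=0$ and $\phi\le0$ on $\cK$ near $p$. The next lemma is in the spirit of Bony's work on normals to closed sets \cite{B}.

\begin{lemma}\label{tilt}
If $\phi$ is a support function at $p$, then one of the following holds.
\begin{enumerate}
\item[(i)] There are support functions $\phi'$ at points $p'\in\cK$, with $p'$ arbitrarily close to $p$ and $\phi'$ arbitrarily $C^2$-close to $\phi$, such that $d\phi'(p')$ is not parallel to $n(p')$.
\item[(ii)] There is a support function $\phi'$ at $p$, with $d\phi'(p)=d\phi(p)$, whose zero set near $p$ is a layer contained in $\cK$.
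\end{enumerate}
\end{lemma}

\begin{proof}
Take coordinates $(x,y)\in\R\times\R^2$ centered at $p$ with $x=\phi$. Fix a small $\varepsilon>0$. For small $\ell\in\R^2$, let $M(\ell)\ge0$ be the maximum of $\phi_\ell=x-\varepsilon|y|^2+\ell\cdot y$ on the part of $\cK$ in a small closed ball. Any maximizer $p_\ell=(x_\ell,y_\ell)$ satisfies $\varepsilon|y_\ell|^2+|x_\ell|\le\ell\cdot y_\ell$. Hence $y_\ell=O(|\ell|)$, $x_\ell=O(|\ell|^2)$, and $\phi_\ell-M(\ell)$ is a support function at $p_\ell$.

Suppose (i) fails. Then $d\phi_\ell(p_\ell)$ is parallel to $n$ for all small $\ell$. Writing $n^\perp=\ker(dx+b\cdot dy)$, this says that $\ell=\Theta(p_\ell)$, where $\Theta=b+2\varepsilon y$. So $\ell=\partial_y\Theta(0)y_\ell+O(|\ell|^2)$, and $\partial_y\Theta(0)$ must be onto. It follows that $q\mapsto(\Theta(q),\phi_{\Theta(q)}(q))$ is a diffeomorphism near $0$. It sends $p_\ell$ to $(\ell,M(\ell))$, so $p_\ell$ is a smooth function of $(\ell,M(\ell))$.

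The convex function $M$ therefore has the continuous subgradient $y_\ell$. Thus $\nabla M=y_\ell$, and by induction $M$ and $p_\ell$ are smooth. The map $\ell\mapsto p_\ell$ is an embedding, as $\Theta$ is a left inverse. Differentiating $M(\ell)=\phi_\ell(p_\ell)$ gives $d\phi_\ell(\partial_\ell p_\ell)=0$, so the image is a layer in $\cK$. It is a graph $x=k(y)\le0$, and maximality of $p_\ell$ gives $x\le k(y)$ on $\cK$ near $p$. Since $dk(0)=0$ and $k''(0)\le0$, we can take $\phi'=x-k(y)$.
\end{proof}

\section{A parametrix for weighted ray transforms}\label{par}

In this section $q=(x,y_1,y_2)$ are coordinates centered at $p$, with $x$ strictly convex at $p$. Vectors have components $v=(v_0,v')=(v_0,v_1,v_2)$, and covectors have components $\zeta=(\xi,\eta)$.

\subsection{The symbol class}
For a large parameter $\tau$ put
\[\epsilon=\tau^{-1/2},\quad\zeta_\tau=(\xi+i\tau,\eta),\quad\lambda=|\zeta_\tau|,\quad\hat\zeta=(\hat\xi,\hat\eta)=(\epsilon^2\xi,\epsilon\eta),\quad\hat v=(v_0/\epsilon,v').\]
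We use the calculus of the metric $|dq|^2+\lambda^{-1}|d\zeta|^2$, uniformly in $\tau$ \cite[\S\S18.4--18.6]{H}. Thus $b\in S(M)$ means $|\partial_q^\alpha\partial_\zeta^\beta b|\le C_{\alpha\beta}M\lambda^{-|\beta|/2}$, and $\Psi(M)$ consists of the left quantizations $\Op(b)$. The order function $M$ may be any product of powers of $\tau$, $\lambda$ and $\Lambda=\langle\hat\zeta\rangle/\epsilon$. Indeed, $\Lambda\sim|\eta|+\epsilon\lambda$ is $1$-Lipschitz in $\zeta$, and $\Lambda\ge c\lambda^{1/2}$.

Successive terms in the composition formula gain a factor $\lambda^{-1/2}\le\epsilon$. Operators in $\Psi(\lambda^{-\infty})$ are called \emph{negligible}. A matrix operator in $\Psi(1)$ has a microlocal left parametrix in $\Psi(1)$ where its symbol is uniformly injective. For scalar $b\in S(1)$ we have $\|\Op(b)\|\le\sup|b|+o(1)$ on $L^2$ as $\tau\to\infty$. The word \emph{conic} refers to dilations of $(\zeta,\tau)$, and cones may contain points with $\tau=0$.

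\subsection{The localized operators}
Let $\gamma_{q,v}$ be the ray of a given wave with initial data $(q,v)$. We consider $v$ with $v_0$ small and $1\le|v'|\le6$. Fix a small $t_0>0$, and then a coordinate cube $B$ about $p$ so small that $\gamma_{q,v}(t)\notin B$ for $q\in B$ and $t_0/2\le|t|\le t_0$. We work over compact subsets of $B$, and insert cutoffs in $q$ equal to $1$ there without comment. For $U(q,v)$ compactly supported over $B$, and $\psi\in C_c^\infty(\{1<|v'|<6\})$, let
\[IU(q,v)=\int_{-t_0}^{t_0}U(\gamma_{q,v},\dot\gamma_{q,v})\,dt,\qquad N_\psi U(q)=\epsilon^{-1}e^{\tau x}\int\psi(\hat v)\,I(e^{-\tau x}U)(q,v)\,d\hat v.\]
We write $U\equiv U'$ if $U-U'=(\bX-\tau v_0)U''$ with $U''$ compactly supported over $B$. In that case $N_\psi U=N_\psi U'$.

A \emph{weight} is a smooth function $V(q,v)$, $v\ne0$, that is homogeneous of degree $2$ in $v$. We regard it as the operator $g(q)\mapsto V(q,v)g(q)$. The following is a version of the symbol computations in \cite{UV,V}.

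\begin{lemma}\label{symbol}
For a weight $V$ and an integer $k\ge0$, we have $N_\psi\hat v_0^kV\in\Psi(\langle\hat\zeta\rangle^{-1})$. If $\mathsf n$ is its symbol, then $\langle\hat\zeta\rangle\mathsf n$ is smooth in $q$, in $\epsilon\ge0$, and in $\hat\zeta$ on the radial compactification of $\R^3$. At $\epsilon=0$, its value at infinity in the direction $\vartheta\in\mathbb S^2$ is
\begin{equation}\label{infty}
2\pi\int_{\vartheta^\perp}\psi(\hat v)\hat v_0^kV(q,0,v')\,dS(\hat v).
\end{equation}
At $\epsilon=0$ and for $k=0$, with $\alpha=\frac12(\bX^2x)(q,0,v')>0$,
\begin{equation}\label{finite}
\mathsf n=\int\psi(\hat v)V(q,0,v')\Big(\int_\R e^{(i\hat\xi-1)(\hat v_0\hat t+\alpha\hat t^2)+i\hat t\hat\eta\cdot v'}\,d\hat t\Big)d\hat v.
\end{equation}
\end{lemma}

\begin{proof}
Insert in $I$ a cutoff $\chi(t)$ equal to $1$ for $|t|\le t_0/2$; this has no effect. Write $\gamma_{q,v}(t)-q=tw$, where $w=v+t\Gamma(q,v,t)$, the function $\Gamma$ is smooth, and $\Gamma_0\ge c>0$. For small $t_0$ the map $v\mapsto w$ is a diffeomorphism, with an inverse of the form $w+t\tilde\Gamma(q,w,t)$. Put $t=\epsilon\hat t$ and $\hat w=(w_0/\epsilon,w')$, so that $\hat w_0=\hat v_0+\hat t\Gamma_0$. Then
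\[\mathsf n=\iint e^{i\hat t\hat\zeta\cdot\hat w}b\,d\hat w\,d\hat t,\qquad b=e^{-\hat t\hat w_0}\chi(t)\psi(\hat v)(\dot\gamma_0/\epsilon)^kV(\gamma,\dot\gamma)|\det\partial_wv|.\]
On $\supp b$ we have $|\hat w|\le C\langle\hat t\rangle$ and $\hat t\hat w_0\ge c'\hat t^2-C$. All derivatives of the non-exponential factors grow polynomially. So $b$ is Schwartz in $(\hat w,\hat t)$, smoothly in $(q,\epsilon)$. Let $\check b(\cdot,\hat t)=\int e^{i\langle\cdot,\hat w\rangle}b\,d\hat w$. For $\hat\zeta=\vartheta/\varrho$ we get
\[\mathsf n=\int\check b(\hat t\hat\zeta,\hat t)\,d\hat t=\varrho\int\check b(t\vartheta,\varrho t)\,dt.\]
The last integral is smooth down to $\varrho=0$, and Fourier inversion gives \eqref{infty}. Formula \eqref{finite} is the original integral at $\epsilon=0$. Finally, each $\zeta$-derivative of $\mathsf n$ gains at least a factor $\Lambda^{-1}$.
\end{proof}

A \emph{test operator} is a finite sum $\cB=\sum B_iN_{\psi_i}$, where the $B_i$ are pseudodifferential of finite order. It is \emph{tame} if $\cB V\in\Psi(1)$ for every weight $V$. For example, $\Op(\langle\hat\zeta\rangle)N_\psi$ is tame.

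\subsection{Construction of the parametrix}
When $|\hat\eta|\gg\langle\hat\xi\rangle$, the leading symbol \eqref{infty} sees $V$ along only one line of velocities. We show that tame operators also detect derivatives of $V$ there. For $\eta_2\neq0$ put
\[\delta=\epsilon\lambda/\eta_2,\qquad v(\eta)=(0,1,-\eta_1/\eta_2),\qquad\theta=(\eta_2,0,-\xi-i\tau)/\lambda.\]
The vectors $v(\eta)$ and $\theta$ span the complex plane $\zeta_\tau^\perp=\{v\in\Cx^3:v\cdot\zeta_\tau=0\}$.

\begin{lemma}\label{jets}
For each $J\geq1$ there are $\delta_0>0$ and tame operators $\cB_0,\dots,\cB_{J-1}$ such that, for every weight $V$, the symbol of $\cB_kV$ is
\[(\theta\cdot\partial_v)^kV(q,v(\eta))+O(|\delta|)\qquad\text{on }\{|\eta_1|\le|\eta_2|,\ |\delta|\le\delta_0\}.\]
\end{lemma}

\begin{proof}
On the larger region $\{|\eta_1|\le2|\eta_2|,\ |\delta|\le2\delta_0\}$ we have $|\eta_2|\sim\Lambda$. Hence $|\delta|\ge\epsilon$ is comparable there to the order function $\epsilon\lambda/\Lambda$, which we also denote by $\delta$ in symbol classes. We can choose $\chi_1,\chi_2\in S(1)$, independent of $q$ and supported in the larger region, with $\chi_1=1$ near the smaller region and $\chi_2=1$ on $\supp\chi_1$.

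Let $\mathcal V=\{|v_0|<v_1,\ |v_2|<6v_1\}$. Let $\mathcal S$ consist of the functions $b(q,v,\zeta)$, $v\in\mathcal V$, that are homogeneous of degree $2$ in $v$, are supported in $\supp\chi_2$, and are bounded in $S(1)$ together with all $v$-derivatives, locally uniformly in $v$. We extend $\equiv$ to such symbols by quantizing for fixed $v$. Since $(\bX-\tau v_0)\Op(b)=\Op(iv\cdot\zeta_\tau\,b+\bX b)$ for any symbol $b$ depending on $v$,
\begin{equation}\label{ibpsymbol}
(v\cdot\zeta_\tau)b\equiv i\bX b.
\end{equation}

For $b\in\mathcal S$, Taylor's formula gives $b=v_1^2b(v(\eta))+v_0b_0+(v_2+v_1\eta_1/\eta_2)b_2$. With $z=\lambda v_0/(\eta_2v_1)=\delta\hat v_0/v_1$, this reads
\begin{equation}\label{div}
b=v_1^2b(v(\eta))+z\,\mathsf Db+(v\cdot\zeta_\tau)b_2/\eta_2,\qquad\mathsf Db=v_1(\theta_0b_0+\theta_2b_2)\in\mathcal S.
\end{equation}
Iterating \eqref{div} and differentiating in the direction $\theta$ at $v(\eta)$, we find $k!\,\mathsf D^kb=(\theta\cdot\partial_v)^kb$ at $v(\eta)$.

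Now multiply \eqref{div} by $z^k$ and apply \eqref{ibpsymbol} to the last term. We have $\bX z=(\lambda/\eta_2)\bX(v_0/v_1)$, and both $\lambda/\eta_2^2=\delta^2\tau/\lambda$ and $1/\eta_2$ are in $S(\delta^2)$. Therefore
\[z^kb\equiv z^kv_1^2b(v(\eta))+z^{k+1}\mathsf Db+\delta^2z^kb'+k\delta^2z^{k-1}b'',\qquad b',b''\in\mathcal S.\]
The last three terms have total degree greater than $k$ in $(\delta,z)$. Starting from $b=\chi_2V$, finitely many such steps give
\begin{equation}\label{normal}
\chi_2V\equiv\sum_{k<J}\hat v_0^kv_1^{2-k}\delta^kr_k+\sum_{j+k\ge J}\hat v_0^kv_1^{-k}\delta^{j+k}b_{jk}.
\end{equation}
Here the sums are finite, $b_{jk}\in\mathcal S$, the $r_k$ are independent of $v$, and $k!\,r_k-\chi_2(\theta\cdot\partial_v)^kV(q,v(\eta))\in S(\delta^2)$.

For $0\le i<J$ take $\psi_i=\psi_i'(\hat v_0,v_1)\chi(v_2)$, supported in $\{1<v_1<2,\ |v_2|<5\}$, such that $\chi=1$ on $[-4,4]$ and the matrix $\int\psi_i'\hat v_0^kv_1^{2-k}\,d\hat v_0\,dv_1$ is the identity. Since $t_0$ is small, the velocities of the corresponding rays stay in $\mathcal V$. Let $\mathbf N$ be the column of operators $\Op(\langle\hat\zeta\rangle)N_{\psi_i}$, and apply it to \eqref{normal}. Expanding $b_{jk}$ in a rapidly convergent Fourier series in $(v_0/v_1,v_2/v_1)$ and using Lemma \ref{symbol}, we see that the second sum contributes an operator in $\Psi(\delta^J)$. Thus
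\[\mathbf NV\Op(\chi_2)=\mathbf C\,\big(\Op(\delta^kr_k)\big)_{k<J}\mod\Psi(\delta^J),\qquad\mathbf C_{ik}=\mathbf N_i\hat v_0^kv_1^{2-k}.\]
On $\supp\chi_2$, the point $\hat\zeta$ is within $O(|\delta|)$ of the point at infinity in the direction $(0,\eta)$. By \eqref{infty}, the symbol of $\mathbf C$ there is $(|\eta|/|\eta_2|)\Id+O(|\delta|)$. For small $\delta_0$ there is therefore $\mathbf C'\in\Psi(1)$, microsupported in $\supp\chi_1$, with $\mathbf C'\mathbf C-\Op(\chi_1)$ negligible. The operators $\cB_k=k!\Op(\chi_2\delta^{-k})(\mathbf C'\mathbf N)_k$ have the required properties.
\end{proof}

We now allow several waves. Test operators then act on tuples $(U_m)$, each $N_\psi$ acting on one entry by means of the rays of that wave.

\begin{definition}
Let $V=(V_m)$, where each $V_m$ is a row of $d$ weights that are analytic in $v$. We call $V$ \emph{elliptic} at $(q,\zeta,\tau)$ if the following holds: for every $c\in\Cx^d\setminus0$ and every real $v\in\zeta_\tau^\perp\setminus0$ with $v_0=0$, some $V_m(q,\cdot)c$ does not vanish identically near $v$ on $\zeta_\tau^\perp$.
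\end{definition}

\begin{prop}[Parametrix]\label{param}
Let $V$ be elliptic on a closed cone $\cC$ over a compact subset of $B$, and let $\chi\in S(1)$ be supported in $\cC$. Then there is a tame $\cB$ such that $\cB V-\Op(\chi)\Id$ is negligible.
\end{prop}

\begin{proof}
Tameness is preserved under left composition with $\Psi(1)$. So it suffices to find finitely many tame operators whose compositions with $V$ have, jointly, a uniformly injective symbol on $\cC$ for large $\tau$.

First consider the points of $\cC$ with $\eta\ne0$ and $|\eta_1|\le|\eta_2|$. If $(q,v,\theta)$ is a limit of the triples $(q,v(\eta),\theta)$, then $v,\theta$ form a basis of $\zeta_\tau^\perp$ for some point of $\cC$ over $q$, and $v$ is real with $v_0=0$. By ellipticity, homogeneity and compactness, there are $J$ and $c_0>0$ such that
\[\sum_m\sum_{k<J}|(\theta\cdot\partial_v)^kV_m(q,v(\eta))c|\ge c_0|c|\]
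at all the points considered. Lemma \ref{jets}, and its analogue with $y_1,y_2$ interchanged, now give the required operators on $\cC\cap\{\epsilon\lambda\le\delta_1|\eta|\}$ for some $\delta_1>0$.

On the rest of $\cC$ we have $|\eta|\le C\epsilon\lambda$, and hence $|\hat\eta|\le C'\langle\hat\xi\rangle$. As $\tau\to\infty$, the base points approach the compact set of those $q$ over which $\cC$ has a point with $\eta=0$. For such $q$ and $c\ne0$, ellipticity shows that some $V_m(q,0,v')c$ is not identically zero. The Gaussian integral in \eqref{finite} never vanishes. The planes $\vartheta^\perp$ in \eqref{infty} project onto the $v'$-plane, because $\vartheta_0\neq0$ on the closure of our region. Hence at $\epsilon=0$, for each such $q$, each $c\ne0$ and each $\hat\zeta$ in that closure, some $\langle\hat\zeta\rangle\mathsf nc$ is nonzero. By compactness finitely many $\psi$ suffice, and the lower bound persists for small $\epsilon$ and nearby $q$.
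\end{proof}

\section{Carleman estimates for the reduced operators}\label{carl}

Let $\phi$ be strictly convex at $p$, with $\phi(p)=0$. We use two kinds of functions $x$, both strictly convex at $p$.
\begin{itemize}
\item \emph{Type T}: $d\phi(p)$ is not parallel to $n$, and $x=\phi+\beta\phi^2/2$ with $\beta$ large. This is the classical convexification \cite[Chapter 28]{H}. We work where $|\beta\phi|\le1/2$, and choose the frame so that $X_2\phi=0$ and $X_1\phi>0$.
\item \emph{Type L}: $\{\phi=0\}$ is a layer, and $x=\phi-\varepsilon|q-p|^2$ with $\varepsilon>0$ small.
\end{itemize}
Put $L_j=X_j-\tau X_jx$ for $j=1,2,3$. For $\kappa=\kappa^m$, let $P=P^m$ be the matrix of operators
\[P_{ij}=\tfrac12(L_iL_j+L_jL_i)-\kappa_{ij}L_3,\qquad i,j\in\{1,2\},\]
and let $P^\circ$ be its trace-free part. With $\|\cdot\|$ the $L^2$ norm, set
\[\|u\|_1=\|L_1u\|+\|L_2u\|+\|u\|,\qquad\|u\|_2=\sum_{i,j\le2}\|L_iL_ju\|+\|L_3u\|+\|u\|_1.\]
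In this section $u$ is smooth, complex-valued and supported in a small neighborhood of $p$, and $\tau$ is large. Taking the real part of $\langle L_ju,u\rangle$ shows that
\begin{equation}\label{tau}
\tau\|u\|\le C\|L_1u\|\quad\text{(type T)},\qquad\tau\|u\|\le C\|L_3u\|\quad\text{(type L)}.
\end{equation}

\begin{lemma}\label{tracefree}
If the axis is regular at $p$ and $x$ is of type T, then $\tau^{1/2}\|u\|_1\le C\|P^\circ u\|$.
\end{lemma}

\begin{proof}
Let $\sigma=\tau X_1x$, so that $L_1=X_1-\sigma$ and $L_2=X_2$. With constants independent of $\beta$,
\[\sigma\sim\tau,\qquad X_2\sigma=O(\tau),\qquad\sigma':=X_1\sigma\ge c\beta\tau.\]
Write $n=Y+c_1X_1$ with $Y\phi=0$, so that $L_3=Y+c_1L_1$. Assign degree $1$ to $X_1,X_2,\tau$ and degree $2$ to $Y$. A commutator of two of these has lower degree than their product, except for $Z=[X_1,X_2]$, which equals $\varpi Y$ modulo degree $1$. By \eqref{tau}, $\|u\|_k$ is equivalent to the sum of the norms of the monomials of degree at most $k$ applied to $u$. If all points near $p$ are umbilic, then $Y$ never occurs below, and in this proof we omit $\|L_3u\|$ from $\|u\|_2$.

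Write $R\approx R'$ if $|\langle(R-R')u,u\rangle|\le C\|u\|_2\|u\|_1$ for large $\tau$, with $C$ independent of $\beta$. This holds if $R-R'$ has degree at most $2$. It also holds in degree $3$, provided the leading coefficients are bounded independently of $\beta$. So in degree $3$ we need only keep the terms containing $\sigma'$.

Replace $X_1,X_2,Y$ by their skew-adjoint parts. With $\{\cdot,\cdot\}$ the anticommutator, put
\begin{gather*}
H_0=X_1^2+X_2^2+\sigma^2,\qquad H_1=X_1^2-X_2^2+\sigma^2,\qquad H_2=\{X_1,X_2\},\\
K_j=-\{\sigma,X_j\}-\tfrac12\{k_j,Y\},\qquad k_1=\kappa_{11}-\kappa_{22},\quad k_2=2\kappa_{12}.
\end{gather*}
The $H_j$ are symmetric and the $K_j$ are skew. Modulo degree $1$, we have $P_{11}-P_{22}=H_1+K_1$ and $2P_{12}=H_2+K_2$.

Modulo lower degree, $Z$ commutes with everything. So with $R=X_1X_2$ we have $H_2=2R-Z$ and $\{X_1^2,X_2^2\}\approx2R^2-2ZR+2Z^2$. Hence $H_2^2\approx2\{X_1^2,X_2^2\}-3Z^2$. Since $H_1^2-H_0^2=-2\{X_1^2+\sigma^2,X_2^2\}$, we obtain
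\begin{equation}\label{squares}
\|H_1u\|^2+\|H_2u\|^2=\|H_0u\|^2+4\|\sigma X_2u\|^2+3\|Zu\|^2+O(\|u\|_2\|u\|_1).
\end{equation}
Next,
\[[H_1,K_1]\approx4\sigma'(\sigma^2-X_1^2)-4\sigma ZX_2,\qquad[H_2,K_2]\approx-4\sigma'X_2^2-4\sigma ZX_2.\]
Thus, up to $O(\|u\|_2\|u\|_1)$, the quantity $\sum_{j=1}^2\re\langle(H_j+K_j)u,H_ju\rangle$ equals
\[\|H_1u\|^2+\|H_2u\|^2+4\re\langle\sigma X_2u,Zu\rangle+2\int\sigma'\big(|\sigma u|^2+|X_1u|^2+|X_2u|^2\big).\]
The cross term is at most $3^{-1/2}(4\|\sigma X_2u\|^2+3\|Zu\|^2)$ in absolute value, so \eqref{squares} absorbs it. With $\mathcal E=\|Zu\|+\sum_{j=0}^2\|H_ju\|$ we conclude that
\begin{equation}\label{energy}
\mathcal E^2+\beta\tau\|u\|_1^2\le C\|P^\circ u\|^2+C\|u\|_2\|u\|_1.
\end{equation}

The operators $X_iX_j$ are combinations of $H_0,H_1,H_2,Z$ and $\sigma^2$. Moreover $\|k_jYu\|$ and $\|\varpi Yu\|$ are bounded by $C(\mathcal E+\|P^\circ u\|+\tau\|u\|_1)$. If $p$ is not umbilic, one of $k_1,k_2,\varpi$ is nonzero at $p$, by Lemma \ref{kappa}. So in both regular cases $\|u\|_2\le C(\mathcal E+\|P^\circ u\|+\tau\|u\|_1)$. Substitute this in \eqref{energy} and take $\beta$ large.
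\end{proof}

\begin{lemma}\label{definite}
If $\kappa(p)$ is definite and $\varpi(p)=0$, then $\tau^{1/2}\|u\|_1\le C\|Pu\|$ for $x$ of either type.
\end{lemma}

\begin{proof}
Rotate the frame so that $\kappa_{12}(p)=0$. Up to a function independent of $\tau$, we have $L_j^*=-L_j-2\tau X_jx$. Hence, for $i,j\le2$,
\begin{equation}\label{comm}
[L_i^*,L_j]=[L_j,L_i]+2\tau X_jX_ix+O(1),
\end{equation}
and $[L_1,L_2]-\varpi L_3$ is a combination of $L_1$ and $L_2$. For type T, \eqref{tau} gives $\tau\|u\|_1\le C\|u\|_2$. For type L, \eqref{comm} gives
\[\|L_ju\|^2\le\|L_j^*L_ju\|\|u\|\le(\|u\|_2+C\tau^{1/2}\|L_ju\|)\|u\|,\]
so $\tau^{1/2}\|u\|_1\le C\|u\|_2$ by \eqref{tau}. In this case we also have $X_iX_jx(p)=O(\varepsilon)$.

Let $\mu$ denote constants that can be made as small as we like by shrinking $\varepsilon$, the neighborhood, and $1/\tau$. For both types, $\tau\sup|X_iX_jx|\,\|u\|_1^2\le\mu\|u\|_2^2$. By \eqref{comm}, $\|L_i^*L_ju\|\le\|L_iL_ju\|+\mu\|u\|_2$. For $i\ne j$ this is at most $\|Pu\|+\mu\|u\|_2$. Now
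\[\langle L_1^2u,L_2^2u\rangle=\langle L_2^*L_1u,L_1^*L_2u\rangle+\langle[L_2^*,L_1]L_1u,L_2u\rangle.\]
The last term is bounded by $\mu\|u\|_2^2$, because $\langle\varpi L_3L_1u,L_2u\rangle=\langle\varpi L_3u,L_1^*L_2u\rangle+O(\|u\|_2\|u\|_1)$. Since $L_j^2=\kappa_{jj}L_3+P_{jj}$ and $\kappa_{11}\kappa_{22}>0$, it follows that
\[\|L_3u\|^2\le C\|Pu\|\|u\|_2+\mu\|u\|_2^2.\]
Also $\|u\|_2\le C(\|Pu\|+\|L_3u\|)$. Hence $\|u\|_2\le C\|Pu\|$, which proves the lemma.
\end{proof}

Finally let $L_\pm=L_1\pm iL_2$. Then $[L_\pm^*,L_\pm]=2\tau(X_1^2x+X_2^2x)\mp2i[X_1,X_2]+O(1)$. So for type T, with $c>0$ independent of $\beta$,
\begin{equation}\label{dbar}
c\beta\tau\|u\|^2\le\|L_\pm u\|^2+2\|[X_1,X_2]u\|\|u\|.
\end{equation}

\section{Estimates for the operators from the elastic inverse problem}\label{lin}

Let $x$ be of type T or L, and complete it to coordinates $(x,y_1,y_2)$. For type T we arrange that $X_2=\partial_{y_1}$. Take $B$ as in Section \ref{par}, small enough for the estimates of Section \ref{carl}, and let $B'\Subset B$ be a neighborhood of $p$. For $f\in C_c^\infty(B';\Cx^5)$ we measure the linearized data by
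\[\cD_k=\tau^k\sup e^{\tau x(q)}|\partial_q^\alpha I_m(W_mf)(q,v)|.\]
The supremum is over $m$, $|\alpha|\le k$, $q\in B$, $|v_0|\le k\epsilon$ and $1\le|v'|\le6$.

\begin{theorem}\label{linear}
There are $k$ and $C$ such that $\|\Op(\lambda^{-2})e^{\tau x}f\|\le C\cD_k$ for large $\tau$ in each of the following cases:
\begin{enumerate}
\item[(a)] $x$ is of type T and the axis is regular at $p$;
\item[(b)] the $a_{11}$ and $a_{55}$ components of $f$ vanish;
\item[(c)] the $a_{33}$ and $E^2$ components of $f$ vanish.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. Put $f_\tau=e^{\tau x}f$. We write $\cR$ for any quantity that, for every $j$, is bounded by $C(\cD_k+\|\Op(\lambda^{-j})f_\tau\|)$ for some $k$ and $C$. Note that $\tau\cR$ is again of this type. A function $\varphi$ is \emph{controlled} if $\|A\varphi\|\le\cR$ for every $A$ of finite order. Any test operator applied to $Wf_\tau$ gives a controlled function. It suffices to prove
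\begin{equation}\label{goal}
\|\Op(\lambda^{-2})f_\tau\|\le\cR,
\end{equation}
since the error with $j=3$ can be absorbed.

\subsection{The characteristic set}
Over $\overline{B'}$, consider the disjoint closed cones
\[\Sigma=\{\zeta_\tau\in\Cx n\},\qquad\Sigma_\pm=\{\zeta_\tau\in\Cx(X_1\mp iX_2)\}.\]
On $\Sigma$ the symbols of $L_1,L_2$ vanish and $L_3$ is elliptic. On $\Sigma_\pm$ the symbols of $L_\mp,L_3$ vanish and $L_\pm$ is elliptic.

\begin{lemma}
$W$ is elliptic outside $\Sigma\cup\Sigma_+\cup\Sigma_-$. Its restriction to the three unknown components in case (c) is also elliptic on $\Sigma$.
\end{lemma}

\begin{proof}
We use the bilinear Euclidean product. Suppose that $s^2=c_0\,v\cdot v$ on $\zeta_\tau^\perp$ for a constant $c_0$. If $c_0=0$, we are on $\Sigma$. Otherwise $v\cdot v$ is degenerate on the plane. Then $\zeta_\tau\cdot\zeta_\tau=0$, and taking $v=\zeta_\tau$ gives $n\cdot\zeta_\tau=0$, so we are on $\Sigma_\pm$.

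Outside the three cones, $s^2/(v\cdot v)$ is therefore a nonconstant holomorphic function on $\zeta_\tau^\perp$ near any real $v\ne0$. If all $W_mc$ vanish there, then $\partial_a\Phi_m\cdot c$ vanishes identically, and $c=0$ by Lemma \ref{exp}. On $\Sigma$ the plane is $\{s=0\}$, where $W_mf=|\omega|^2f_1^m$. The numbers $f_1^m$ determine the $a_{11}$, $a_{55}$ and $a_{66}$ components of $f$.
\end{proof}

In case (c) we discard $\Sigma$ from the list of cones. By Proposition \ref{param}, $Af_\tau$ is controlled whenever $A$ has finite order and is microsupported outside a conic neighborhood of the cones. It remains to estimate
\[g=\Op(\chi)f_\tau,\]
where $\chi$ is a scalar homogeneous cutoff equal to $1$ near one cone $\Sigma_*$ and supported in a small conic neighborhood of it. We use two observations.

First, $\cB W_mg$ is controlled for every test operator $\cB$, because $[\cB W_m,\Op(\chi)]$ is microsupported away from the cones. From now on, equalities and the relation $\equiv$ are understood modulo controlled functions and $\cO$ of such functions. Suppose that $h,h'$ are obtained by applying operators of finite order to $g$, and that $V$ is elliptic on $\supp\chi$. Applying the tame parametrix of $V$ shows that
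\begin{equation}\label{apply}
W_mg\equiv Vh+\cO(h')\quad\Longrightarrow\quad\|h\|\le C\|h'\|+\cR.
\end{equation}

Second, let $A\in\Psi(1)$ have symbol bounded by $\mu>0$ in a conic neighborhood of $\Sigma_*$ for large $\tau$. Cutting off to that neighborhood gives, for any $h$ as above,
\begin{equation}\label{small}
\|Ah\|\le2\mu\|h\|+\cR.
\end{equation}
Below, $\mu$ denotes an arbitrarily small constant, on which $\cR$ may depend but $C$ does not. A letter without its superscript $m$ denotes the tuple over the three waves.

\subsection{The estimate near $\Sigma_\pm$}
On these cones $X_3x=0$, so they are empty for type L. We treat $\Sigma_+$; the other cone is symmetric. Let $Q$ be a microlocal parametrix of $L_+$, and let $L'$ stand for either $L_-$ or $L_3$. Applying \eqref{small} to $L'Q$ and $Q$ gives
\begin{equation}\label{smallplus}
\|L'h\|+\|h\|\le\mu\|L_+h\|+\cR.
\end{equation}
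With $\omega_\pm=(\omega_1\pm i\omega_2)/2$, the operator $\bX-\tau v_0$ acts on functions of $q$ as $\omega_-L_++\omega_+L_-+sL_3$. Hence, for any smooth $V(q,v)$,
\[\omega_-VL_+h\equiv-V(\omega_+L_-+sL_3)h-(\bX V)h.\]
Put $w_3=Qg_3$, $w=Q^2g_4$ and $u=L_+w$, so that $g_3=L_+w_3$ and $g_4=L_+u$. We apply the last rule to \eqref{pole}, using $|\omega|^2=4\omega_+\omega_-$. The remainder in \eqref{pole} is $\omega_-^2\cO(L_+w_3,L_+^2w)$, and we use the rule twice on its second part. This gives
\[W_mg\equiv s^2g_3^m-4s\omega_+L_3u^m-4\omega_+^2L_-u^m+\cO(L'w_3,w_3,L'L'w,L'w,w,u).\]
By \eqref{smallplus} and a commutation, the functions in the last term have norm at most $\mu(\|g_3\|+\|L'u\|)+C\|u\|+\cR$. The row $(s^2,s\omega_+,\omega_+^2)$ is elliptic near $\Sigma_+$, since $s,\omega_+$ are coordinates on $\zeta_\tau^\perp$ there. So \eqref{apply} gives
\[\|g_3\|+\|L_3u\|+\|L_-u\|\le C\|u\|+\cR.\]

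On $\Sigma_+$ the Euclidean lengths satisfy $|\zeta|=\tau|dx|$. By \eqref{small}, $\|[X_1,X_2]u\|\le C_1\tau\|u\|+\cR$ with $C_1$ independent of $\beta$. Since $\beta$ is large, \eqref{dbar} now yields $\|u\|+\|g_3\|\le\cR$. As $\lambda\sim\tau$ on $\supp\chi$, it follows that $g$ is controlled. This proves \eqref{goal} in case (c).

\subsection{The estimate near $\Sigma$}
Now let $Q$ be a microlocal parametrix of $L_3$. Let $L_H^l$ stand for any product of $l$ factors from $\{L_1,L_2\}$, and put $\omega\cdot L=\omega_1L_1+\omega_2L_2$. As above,
\begin{gather}
\|L_Hh\|+\|h\|\le\mu\|L_3h\|+\cR,\label{smallsigma}\\
sVL_3h\equiv-V\,\omega\cdot Lh-(\bX V)h.\label{rule}
\end{gather}
Put $w_1=Qg_1$, $w=Q^3g_2$ and $u=L_3w$, so that $g_1=L_3w_1$ and $g_2=L_3^2u$. Define symmetric matrices $h^m,b^m$ and a list of errors $e$ by
\[h^m=g_1^m\Id+P^mu^m,\qquad b^m=w_1^m\Id+P^mw^m,\qquad e=(L_Hb,\,b,\,L_H^2w,\,L_Hw,\,w).\]
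We have $L_3L_Hw=L_Hu+\cO(u,L_Hw)$ and $L_3b=h+\cO(L_Hu,u,L_H^2w,L_Hw)$. Hence \eqref{smallsigma} gives
\begin{equation}\label{errors}
\|e\|\le\mu(\|h\|+\|u\|_1)+\cR.
\end{equation}

\begin{lemma}\label{reduction}
We have
\[W_mg\equiv\sum_{i,j\le2}\omega_i\omega_jh_{ij}^m+\sum_{j\le2}(\bX\omega_j)L_ju^m+\cO(\omega\cdot Lu^m,\,sL_Hu,\,u,\,e).\]
\end{lemma}

\begin{proof}
We start from \eqref{equator}. By \eqref{rule},
\[s^2L_3^2u^m\equiv-s\,\omega\cdot L\,L_3u^m-(\bX s)L_3u^m.\]
Commute $L_3$ to the left in the first term, and use Lemma \ref{kappa} in the second. The errors are $s\cO(L_Hu^m,L_3u^m)$, which have the allowed form by \eqref{rule}. Also
\[-s\omega_jL_3L_ju^m\equiv\omega_j\,\omega\cdot L\,L_ju^m+(\bX\omega_j)L_ju^m.\]
Together with $|\omega|^2g_1^m$, this accounts for the two displayed sums.

It remains to treat $s^4\cO(L_3w_1,L_3^3w)$. By \eqref{rule}, $s^4\cO(L_3w_1)\equiv\cO(sL_Hw_1,w_1)$. Since $w_1=b_{11}-P_{11}w$, this is $\cO(sL_H^3w,sL_Hu,u,e)$.

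Next consider a term $s^j\cO(L_3^kL_H^lw)$ with $j,k\ge1$. Rule \eqref{rule} replaces it by terms with indices $(j-1,k-1,l+1)$ and $(\max(j-2,0),k-1,l)$, and by commutator terms with indices $(j-1,k',l')$, where $k'<k$ and $k'+l'<k+l$. Thus $k$ decreases, while neither $k+l$ nor $2k+l-j$ increases. Starting from $(4,3,0)$ and stopping when $j=0$ or $k=0$, we obtain $s^4\cO(L_3^3w)\equiv\cO(sL_H^3w,u,e)$.

Finally,
\[L_1L_2w=b_{12}+\cO(u,L_Hw),\qquad(L_1^2-L_2^2)w=b_{11}-b_{22}+\cO(u).\]
Every cubic monomial in two commuting variables $l_1,l_2$ lies in the ideal generated by $l_1l_2$ and $l_1^2-l_2^2$. Reordering the factors of $L_H^3w$ costs $\cO(L_Hu,u,e)$. Hence $L_H^3w=\cO(L_Hu,u,e)$, which completes the proof.
\end{proof}

The row $(\omega_1^2,\omega_1\omega_2,\omega_2^2)$ is elliptic near $\Sigma$. So Lemma \ref{reduction}, \eqref{apply} and \eqref{errors} give
\begin{equation}\label{hbound}
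\|h\|\le C\|u\|_1+\cR.
\end{equation}
We claim that, for each $m$,
\begin{equation}\label{claim}
\|u^m\|_1\le\mu\|u\|_1+\cR.
\end{equation}
This implies $\|u\|_1+\|h\|\le\cR$. Since $g_2=L_3^2u$ and $g_1=h_{11}-P_{11}u$, estimate \eqref{goal} then follows.

In case (a), the trace-free part of $h^m$ is $(P^m)^\circ u^m$. So \eqref{claim} follows from \eqref{hbound} and Lemma \ref{tracefree}.

In case (b), the table in Lemma \ref{exp} shows that $u^{qSH}=0$, and that $g_1^m=0$ for the other two waves. For those waves $h^m=P^mu^m$. If $x$ is of type L, Lemmas \ref{kappa} and \ref{definite} give \eqref{claim}. If $x$ is of type T and $p$ is not umbilic, we use Lemma \ref{tracefree}. If $p$ is umbilic, then $\varpi(p)=0$ and $\kappa^m(p)$ is scalar, so Lemma \ref{definite} applies unless $\kappa^m(p)=0$.

We are left with type T and $\kappa^m(p)=0$. On $\Sigma$ we have $\eta_1=0$, $\eta_2\neq0$ and $v(\eta)=X_2$, and near $\Sigma$ we have $\delta=O(\epsilon)$. Apply the operator $\cB_0$ of Lemma \ref{jets} to Lemma \ref{reduction}. By \eqref{small}, each weight may be replaced by its value at $v=X_2$, where $\omega_1=s=0$, at the cost of a small error. With $\nu=(\bX\omega_1)(q,X_2)$, the bounds \eqref{errors} and \eqref{hbound} give
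\begin{equation}\label{tangent}
\|(X_2^2+\nu L_1-\kappa_{22}L_3)u^m\|\le\mu\|u\|_1+C\|X_2u^m\|+C\|u\|+\cR.
\end{equation}
Strict convexity says that $(\bX^2x)(q,X_2)=\nu X_1x+\kappa_{22}X_3x>0$. Since $\kappa_{22}(p)=0$, also $\nu X_1x-\kappa_{22}X_3x>0$ on $B$, if $B$ is small. Therefore
\[-\re\langle(X_2^2+\nu L_1-\kappa_{22}L_3)u^m,u^m\rangle\ge\|X_2u^m\|^2+c\tau\|u^m\|^2.\]
Together with \eqref{tangent} and \eqref{tau}, this gives $\tau\|u^m\|\le C\mu\|u\|_1+\cR$. Pairing $P_{jj}u^m=h_{jj}^m$ with $u^m$ and taking real parts gives $\|u^m\|_1\le C(\tau\|u^m\|+\tau^{-1}\|h\|)$. Now \eqref{claim} follows from \eqref{hbound}, and Theorem \ref{linear} is proved.\qed

\section{The local recovery problem}\label{rec}

Let $r=\tilde a-a$ and $\cK=\supp r$. We first determine the boundary jet of $r$, by the length comparison argument of \cite{LSU}.

\begin{lemma}\label{boundary}
Under the hypotheses of Theorem \ref{local}, $r$ vanishes to infinite order on $\partial\Omega$ near $p$.
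\end{lemma}

\begin{proof}
Let $v\ne0$ be tangent to $\partial\Omega$ at a point $p'$ near $p$. By strict convexity, each medium has short minimizing rays near $(p',v)$ that join boundary points through $\Omega$ and are transversal at their ends. Suppose $\tilde F_m\ge F_m$ near $(p',v)$ over $\overline\Omega$. Then equality holds along each such ray of $\tilde a$, for otherwise the travel time of $a$ would be smaller. The same is true with the media interchanged. In particular $\tilde F_m=F_m$ on $T\partial\Omega$.

Let $\rho$ be a boundary defining function. Consider first an open part of $\partial\Omega$ where $n$ is not normal. There $s^2/|v|^2$ fills an interval as $v$ ranges over tangent vectors, so $r=0$ on this part by Lemma \ref{exp}. If $r=\rho^kr'$ with $k\ge1$, then $\tilde F_m^2-F_m^2=\rho^k(W_mr'+O(\rho))$. If $r'(p')\ne0$, then $W_m(p',v)r'\neq0$ for some $m$ and some tangent $v$, which contradicts the first paragraph. By induction $r$ vanishes to infinite order.

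Now consider an open part where $n$ is normal. It is a layer, so it does not occur in case (a). The preceding argument still applies in case (c), and to $a_{66}$ in case (b), since those parameters are determined by the $A_m$. For the two remaining components in case (b), write $(\tilde a_{33}-a_{33},\tilde E^2-E^2)=\rho^kr'$ with $k\ge0$. By Lemma \ref{exp}, for $m=qP,qSV$ and $|v|=1$,
\[\tilde F_m^2-F_m^2=\rho^ks^2(c_m+O(s^2)),\qquad c_m=\rho^{-k}(1/\tilde C_m-1/C_m).\]
If $r'(p')\neq0$, then some $c_m(p')\ne0$. Since $s\neq0$ near the ends of a transversal ray, we again have a contradiction. The two kinds of open sets are together dense in the boundary, and the lemma follows.
\end{proof}

Call a ray segment of $a$ with endpoints outside $\cK$ \emph{matched} if the ray of $\tilde a$ with the same initial position and velocity has, after the same time, the same final position and velocity. This property is unchanged by adding or removing end pieces that avoid $\cK$.

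\begin{lemma}\label{quadratic}
Uniformly for matched segments $\gamma$ in a compact family,
\[\Big|\int W_m(\gamma,\dot\gamma)r(\gamma)\,dt\Big|\le C\sup_\gamma(|r|+|\nabla r|)^2.\]
\end{lemma}

\begin{proof}
Let $d=\sup_\gamma(|r|+|\nabla r|)$, which we may assume is small, and let $\tilde\gamma$ be the corresponding ray of $\tilde a$. Gronwall's inequality gives $\|\gamma-\tilde\gamma\|_{C^1}\le Cd$. The two curves have the same endpoints, and $\tilde\gamma$ is critical for the energy of $\tilde F_m$. Hence
\[\int\tilde F_m^2(\gamma,\dot\gamma)\,dt=\int\tilde F_m^2(\tilde\gamma,\dot{\tilde\gamma})\,dt+O(d^2)=\int F_m^2(\gamma,\dot\gamma)\,dt+O(d^2),\]
where the second equality holds because the two rays have the same constant speed. Finally, $\tilde F_m^2-F_m^2=W_mr+O(|r|^2)$.
\end{proof}

A support function $\phi$ at $p\in\cK$ is \emph{matched} if, for some $t_*>0$ and each wave, the following two conditions hold. The unit speed segments $\gamma_{p,v}|_{[-t_*,t_*]}$ with $d\phi(v)=0$ meet $\cK$ only at $t=0$, and all segments sufficiently close to them are matched. These nearby segments meet $\cK$ only for $t$ near $0$. So $t_*$ may be decreased, and the support functions produced from $\phi$ by Lemma \ref{tilt} are again matched.

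\begin{prop}\label{ucp}
Let $a,\tilde a$ be smooth near a point $p\in\cK$. Assume (b), or (c), or that the axis is regular at $p$ and $\cK$ contains no layer through $p$. Then there is no matched support function at $p$.
\end{prop}

\begin{proof}
Suppose there is one, and apply Lemma \ref{tilt}. In alternative (i) we move to the point $p'$, subtract a small multiple of $|q-p'|^2$ from $\phi'$, and form a function of type T. Regularity is an open condition, so it is preserved. In alternative (ii) we form a function of type L. In either case we obtain a point of $\cK$, again called $p$, and a matched support function $x$ at $p$ to which Theorem \ref{linear} applies. Moreover $x<0$ on $\cK\setminus\{p\}$ near $p$. We take $t_0$ and $B$ so small that the segments occurring in $\cD_k$ stay in this neighborhood and are matched for large $\tau$.

Let $f=\chi r$, where $\chi\in C_c^\infty(B')$ equals $1$ near $p$. For some small $t_1>0$ we have $f=r$ on the part of our neighborhood where $x\ge-2t_1$. Put
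\[M(t)=\|f\|_{H^{-2}(\{x>-t\})},\qquad\Theta(\tau)=\sup_{t\ge0}e^{-\tau t}M(t).\]
Since $f$ is smooth and vanishes for $x>0$, we have $M(t)=O(t^\infty)$ and $\Theta(\tau)=O(\tau^{-\infty})$. Duality and Theorem \ref{linear} give
\begin{equation}\label{theta}
\Theta(\tau)\le C\tau^2\|\Op(\lambda^{-2})e^{\tau x}f\|\le C\tau^2\cD_k.
\end{equation}

We now bound $\cD_k$. By strict convexity, a segment $\gamma_{q,v}$ with $|v_0|\le k\epsilon$ lies in $\{x\ge x(q)-C/\tau\}$. Interpolation with a high norm of $f$ gives $\|f\|_{C^1(\{x\ge-t\})}\le CM(t)^{9/10}$. So for $0\le t\le t_1$, Lemma \ref{quadratic} gives
\[|I_m(W_mf)(q,v)|\le CM(t+C/\tau)^{9/5}\qquad\text{on }B\cap\{x\ge-t\}.\]
All $q$-derivatives of $I_m(W_mf)$ are bounded, and these boxes have sides bounded below. Interpolating again, for fixed $v$, bounds the derivatives of order at most $k$ on the same box by $CM(t+C/\tau)^{3/2}$. The transform vanishes for $x(q)>C/\tau$, and $e^{\tau x}\le e^{-t_1\tau}$ for $x\le-t_1$. Hence
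\[\cD_k\le C\tau^k\big(\Theta(2\tau/3)^{3/2}+e^{-t_1\tau}\big).\]

Set $\Theta^*(\tau)=\tau^{2k+5}(\Theta(\tau)+e^{-t_1\tau})$. By \eqref{theta}, for all large $\tau$,
\[\Theta^*(3\tau/2)\le C\tau^{-1/2}\Theta^*(\tau)^{3/2}\le\Theta^*(\tau)^{3/2}.\]
Choose a large $\tau_0$ with $\Theta^*(\tau_0)\le e^{-1}$, and let $\tau_j=(3/2)^j\tau_0$. By induction $\Theta^*(\tau_j)\le e^{-\tau_j/\tau_0}$, so $M(t)\le e^{\tau_j(t-1/\tau_0)}$ for all $j$. Thus $M(t)=0$ for $t<1/\tau_0$, which contradicts $p\in\cK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Extend $a$ smoothly across the boundary near $p$, and extend $r$ by zero. By Lemma \ref{boundary} this extends $\tilde a$ smoothly, and $\cK\subset\overline\Omega$.

A short ray segment close to one tangent to $\partial\Omega$ at $p$ either misses $\Omega$, and is then matched, or crosses it in a single minimizing arc. In the second case, consider the short ray of $\tilde a$ joining the endpoints of that arc. It has the same length. Differentiating the travel time along the boundary shows that its unit covectors at the endpoints have the same tangential parts. The Hamiltonians agree at the boundary and are strictly convex, so an inward or outward unit covector is determined by its tangential part. Hence the segment is matched.

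If $p$ belonged to $\cK$, a boundary defining function negative in $\Omega$ would thus be a matched support function at $p$. This is excluded by Proposition \ref{ucp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The lens data determine the travel times between nearby boundary points, and (a$'$) implies (a) at every boundary point. So $\cK\subset\Omega$ by Theorem \ref{local}. Suppose $\cK\ne\emptyset$. It has interior points, so the minimum of $\rho$ on $\cK$ is less than $T$. If the minimum is attained at $p$, then $\phi=\rho(p)-\rho$ is a support function at $p$. Under (a$'$), $\cK$ contains no layer through $p$.

Let $\gamma$ be a ray tangent to the level set of $\rho$ at $p=\gamma(0)$. By strict convexity, $(\rho\circ\gamma)'$ is negative for $t>0$ and positive for $t<0$. The ray reaches the boundary in both directions, for otherwise its limit set would contain a ray lying in a level set. It therefore crosses the boundary transversally, and it meets $\cK$ only at $p$.

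Nearby rays also run from boundary to boundary, and they are matched because the lens data agree. Their parts outside a fixed short time interval about $0$ avoid $\cK$. So $\phi$ is matched, which contradicts Proposition \ref{ucp}.
\end{proof}

\end{document}
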